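\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mB}{\mathbb{B}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\Om}{\Omega}
\newcommand{\De}{\Delta}
\newcommand{\ot}{\otimes}
\newcommand{\p}{\partial}

\begin{document}

\title{$\infty$-Minimal Maps and Rolle's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 35J47, 35J94; Secondary 49K20}

\keywords{$\infty$-Harmonic maps, Calculus of Variations in $L^\infty$, Rank-One Absolute Minimals, $\infty$-Minimal Area.}

\begin{abstract}
We give a short proof of Katzourakis' variational characterisation of the $C^2$ solutions $u:\Om\subseteq\R^n\to\R^N$ of the $\infty$-Laplace system
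\[
\De_\infty u\ :=\ \Big(Du\ot Du\,+\,|Du|^2[Du]^\bot\!\ot I\Big):D^2u\ =\ 0
\]
as $\infty$-Minimal Maps. Minimality under normal variations is a pointwise inequality, and minimality under rank-one variations follows from one application of Rolle's theorem. Neither $L^p$ approximation nor differentiation of the supremal functional is needed. The passage from the system to minimality does not involve the rank of $Du$, so every $C^2$ solution is $\infty$-Minimal. This includes the case of submersions, which was left open in the original paper.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the variational principle behind the $\infty$-Laplace system
\begin{equation}\label{1.1}
\De_\infty u\ :=\ \Big(Du\ot Du\,+\,|Du|^2[Du]^\bot\!\ot I\Big):D^2u\ =\ 0
\end{equation}
for maps $u:\Om\subseteq\R^n\to\R^N$. Here $|Du|$ is the Euclidean norm of the gradient matrix, and $[Du]^\bot$ projects $\R^N$ onto the orthogonal complement of the range of $Du$. In components, with repeated indices summed, the system is
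\[
D_iu_\alpha\,D_ju_\beta\,D^2_{ij}u_\beta\,+\,|Du|^2[Du]^\bot_{\alpha\beta}\,D^2_{ii}u_\beta\ =\ 0 .
\]
Its solutions are called \emph{$\infty$-Harmonic maps}.

For $N=1$ the second term is absent. Aronsson \cite{A} showed that the $C^2$ solutions are then the $C^2$ functions which minimise $\|Du\|_{L^\infty}$ on every compactly contained subdomain, for their own boundary values. His proof of minimality follows the integral curves of $Du$. The vectorial system was derived by Katzourakis \cite{K1}. Its smooth solutions need not minimise against all variations with zero boundary values \cite{KS}, so a different principle is required.

Katzourakis found one in \cite{K2}. A map is \emph{$\infty$-Minimal} if it minimises $\|Du\|_{L^\infty}$ against two classes of variations: those with a fixed direction and zero boundary values, and those normal to the image with free boundary values (Definition \ref{def1}). The main result of that paper, \cite[Theorem 2.2]{K2}, says that $\infty$-Minimal $C^2$ maps of full rank solve \eqref{1.1}, and that the converse holds for immersions. Moreover, the two classes of variations correspond separately to the two terms of \eqref{1.1}.

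We know of two proofs. The original one derives the equations by expansions on small balls. It obtains minimality of the area by computing the first and second variations of $\int|Du|^p$, using convexity, and letting $p\to\infty$. The second proof, by Ayanbayev and Katzourakis \cite[Theorem 4]{AK}, covers general Hamiltonians. It rests on Danskin's formula \cite{D} for the one-sided derivatives of a maximum, together with an analysis of the set where the maximum is attained. Both proofs obtain rank-one minimality by cancelling $Du$ from the equation with a left inverse, which shows that $|Du|$ is locally constant. This step needs an immersion. The case of submersions with $N<n$ is left open after Lemma 2.4 of \cite{K2}. It is included in the statement of \cite[Theorem 4(I)]{AK} and in the summary given in \cite{K3}, but the argument of \cite{AK} uses the left inverse, and we know of no earlier proof.

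Here we prove the theorem from the definition of the derivative, the theorem of Pythagoras and Rolle's theorem. There are two observations.

\smallskip

\noindent(a) If $u$ solves \eqref{1.1} and $\phi$ is normal to its image, then the matrices $Du$ and $D\phi$ are orthogonal at every point. Hence $|Du|\le|D(u+\phi)|$ \emph{pointwise}. Conversely, since $\phi$ is free on the boundary, minimality on a ball shrinking to a point is this same inequality. No functional has to be differentiated.

\smallskip

\noindent(b) If a variation $g\xi$ lowered the supremum of $|Du|^2$ to a value $M$, then $(|Du|^2-M)\,g$ would vanish on the boundary of the set where $|Du|^2>M$. At a critical point of this product, the equation makes $Du$ orthogonal to $\xi\ot Dg$, which is a contradiction. Ranks, inverses and flows play no role.

\smallskip

The resulting Theorem \ref{th1} contains \cite[Theorem 2.2]{K2} and removes the immersion hypothesis from its converse statements. Several ingredients come from \cite{K2}. Lemma \ref{l1} is an abridgement of the argument there; its paraboloid test functions are also familiar from the scalar theory, see \cite{C}. Identity \eqref{2.4} and the expansion of $|D(u+\phi)|^2$ appear in \cite{K2} in the derivation of the equation, and Rolle's theorem is applied there to $g$ itself. What we add is the pointwise reading (a) and the factor $|Du|^2-M$ in (b).

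We finally mention some related work, none of which is used below. Generalised solutions are characterised through affine variations in \cite{K4}, and a characterisation of $\infty$-Harmonic maps by $1$-currents is given by Moser \cite{M}. Danskin's formula is extended to essential suprema in \cite{K5}. The survey \cite{AbK} describes the present state of the vectorial theory.

\subsection{Preliminaries.}
Throughout, $n,N\ge1$, the set $\Om\subseteq\R^n$ is open, and $\mO\subset\subset\Om$ denotes a nonempty open set with compact closure in $\Om$. The open ball of centre $x$ and radius $r$ is $\mB_r(x)$. Vectors, including gradients of scalar functions, are columns, and $a\ot b=ab^\top$. For $N\times n$ matrices we write $P:Q=\operatorname{tr}(P^\top Q)$ and $|P|^2=P:P$, so that $P:(\xi\ot q)=\xi^\top Pq$. As in \cite{K2}, $C^1_0(\mO)$ consists of the functions in $C^1(\overline{\mO})$ which vanish on $\p\mO$; their support need not be compact in $\mO$.

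A \emph{normal vector field} along $u$ is a map $\nu\in C^1(\Om)^N$ with $\nu^\top Du=0$. We say that $u$ has \emph{constant rank} if the rank of $Du$ is constant on $\Om$. Immersions and submersions are examples. If $u\in C^2(\Om)^N$ has constant rank, then $[Du]^\bot$ is of class $C^1$. Indeed, columns of $Du$ which form a basis of its range at one point still do so nearby, and if $A$ is the matrix of these columns, then $[Du]^\bot=I-A(A^\top A)^{-1}A^\top$ there. (For rank zero, $[Du]^\bot=I$.)

We use three facts from calculus. First, expanding the square shows that in any Euclidean space
\begin{equation}\label{1.2}
a\perp b\quad\Longleftrightarrow\quad |a|\le|a+tb|\ \text{ for all }t\in\R .
\end{equation}
Second, if a real function $\psi$ is differentiable at $x$, then maximising its linear part gives
\begin{equation}\label{1.3}
\sup_{\mB_r(x)}\psi\ =\ \psi(x)+r|D\psi(x)|+o(r)\qquad\text{as }r\to0 .
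\end{equation}
The third is \emph{Rolle's theorem}: if $U$ is nonempty, open and bounded, and $\psi\in C(\overline U)\cap C^1(U)$ vanishes on $\p U$, then $\psi$ has a critical point in $U$. One takes a point of $U$ where $|\psi|$ is largest.

\section{Variational Structure of $\infty$-Harmonic Maps.}

We first recall the minimality notions of \cite[Definition 2.1]{K2}. There, (ii) is stated for immersions, being void for submersions, and (iii) is stated for maps of full rank. We read the same conditions for arbitrary maps.

\begin{definition}\label{def1}
Let $u\in C^1(\Om)^N$.

\smallskip

\noindent(i) $u$ is a \emph{Rank-One Absolute Minimal} if
\begin{equation}\label{2.1}
\|Du\|_{L^\infty(\mO)}\ \le\ \|D(u+g\xi)\|_{L^\infty(\mO)}
\end{equation}
for all $\mO\subset\subset\Om$, all $g\in C^1_0(\mO)$ and all unit vectors $\xi\in\R^N$.

\smallskip

\noindent(ii) $u(\Om)$ has \emph{$\infty$-Minimal Area} if
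\begin{equation}\label{2.2}
\|Du\|_{L^\infty(\mO)}\ \le\ \|D(u+h\nu)\|_{L^\infty(\mO)}
\end{equation}
for all $\mO\subset\subset\Om$, all $h\in C^1(\overline{\mO})$ and all normal vector fields $\nu$.

\smallskip

\noindent(iii) $u$ is an \emph{$\infty$-Minimal Map} if both (i) and (ii) hold.
\end{definition}

\begin{theorem}[Variational structure of the $\infty$-Laplacian]\label{th1}
Let $u\in C^2(\Om)^N$.

\smallskip

\noindent{\rm(i)} If $\De_\infty u=0$ on $\Om$, then $u$ is an $\infty$-Minimal Map. The converse holds if $u$ has constant rank.

\smallskip

\noindent{\rm(ii)} $u$ is a Rank-One Absolute Minimal if and only if $Du\ot Du:D^2u=0$ on $\Om$.

\smallskip

\noindent{\rm(iii)} If $|Du|^2[Du]^\bot\De u=0$ on $\Om$, then $u(\Om)$ has $\infty$-Minimal Area. The converse holds if $u$ has constant rank.
\end{theorem}

The proof occupies three lemmas. In all of them $u\in C^2(\Om)^N$, and we write
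\begin{equation}\label{2.3}
f:=|Du|^2\in C^1(\Om),\qquad\text{so that}\qquad Du\ot Du:D^2u\ =\ \tfrac12\,Du\,Df .
\end{equation}
All gradients involved are continuous, so essential suprema are suprema.

\begin{lemma}\label{l1}
If $u$ is a Rank-One Absolute Minimal, then $Du\,Df=0$ on $\Om$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{l1}]
Fix $x\in\Om$, $t\in\R$ and a unit vector $\xi$. On a small ball $\mB_r(x)$ take $g(z)=\frac t2(|z-x|^2-r^2)$. Then $|D(u+g\xi)|^2$ is the function
\[
F(z)\ =\ f(z)+2t\,\xi^\top Du(z)(z-x)+t^2|z-x|^2,
\]
which does not depend on $r$. Since $F(x)=f(x)$, \eqref{2.1} and \eqref{1.3} give
\[
|Df(x)|\ \le\ |DF(x)|\ =\ \big|Df(x)+2t\,Du(x)^\top\xi\big| .
\]
As $t$ is arbitrary, \eqref{1.2} yields $\xi^\top Du(x)Df(x)=0$, and this holds for every $\xi$.
\end{proof}

Next comes the converse, with no condition on the rank.

\begin{lemma}\label{l2}
If $Du\,Df=0$ on $\Om$, then $u$ is a Rank-One Absolute Minimal.
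\end{lemma}

\begin{proof}[Proof of Lemma \ref{l2}]
Given $\mO$, $g$ and $\xi$, let $M=\sup_{\mO}|Du+\xi\ot Dg|^2$. Suppose that the open set $U=\{x\in\mO: f(x)>M\}$ is not empty. At each point of $\p U$ either $f=M$ or $g=0$. By Rolle's theorem, $(f-M)g$ has a critical point $x\in U$:
\[
(f-M)\,Dg\,+\,g\,Df\ =\ 0\qquad\text{at }x .
\]
Multiplying by $Du(x)$ removes the second term and leaves $Du(x)Dg(x)=0$. So $Du$ is orthogonal to $\xi\ot Dg$ at $x$, and \eqref{1.2} gives
\[
f(x)\ \le\ |Du(x)+\xi\ot Dg(x)|^2\ \le\ M .
\]
This contradicts $x\in U$. Hence $f\le M$ on $\mO$, which is \eqref{2.1}.
\end{proof}

It remains to treat normal variations.

\begin{lemma}\label{l3}
If $|Du|^2[Du]^\bot\De u=0$ on $\Om$, then $|Du|\le|D(u+h\nu)|$ at every point of $\mO$, for all $\mO,h,\nu$ as in \eqref{2.2}. Conversely, if $u$ has constant rank and $u(\Om)$ has $\infty$-Minimal Area, then $[Du]^\bot\De u=0$ on $\Om$.
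\end{lemma}

\begin{proof}[Proof of Lemma \ref{l3}]
The variation $\phi=h\nu$ satisfies $\phi^\top Du=0$. Taking the divergence, we get
\begin{equation}\label{2.4}
Du:D\phi\ =\ -\phi^\top\De u\ =\ -\phi^\top[Du]^\bot\De u .
\end{equation}
If the equation holds, then at each point either $Du=0$ or the right side of \eqref{2.4} vanishes. Thus $Du:D\phi=0$, and $|Du|\le|Du+D\phi|$ by \eqref{1.2}.

Conversely, for a fixed $\eta\in\R^N$ the field $\nu=[Du]^\bot\eta$ is normal and of class $C^1$. Take $h\equiv t$ and $\mO=\mB_r(x)$ in \eqref{2.2}, and let $r\to0$. This gives $|Du(x)|\le|Du(x)+tD\nu(x)|$ for all $t\in\R$. By \eqref{1.2} and \eqref{2.4}, $\eta^\top[Du]^\bot\De u=0$ at $x$, and $\eta$ and $x$ are arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
In view of \eqref{2.3}, Lemmas \ref{l1} and \ref{l2} prove (ii). Lemma \ref{l3} proves (iii). Finally,
\[
\De_\infty u\ =\ \tfrac12\,Du\,Df\,+\,|Du|^2[Du]^\bot\De u ,
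\]
where the first term lies in the range of $Du$ and the second is orthogonal to that range. The sum vanishes exactly when both terms do, so (i) follows from (ii) and (iii).
\end{proof}

The following remarks are not needed for the proof.

\begin{remark}[$p$-Minimal Area]
The pointwise inequality of Lemma \ref{l3} gives \eqref{2.2} with any $L^p$ norm, $1\le p\le\infty$. The converse part of the proof also works for finite $p$, after dividing both norms by $|\mB_r(x)|^{1/p}$. This recovers \cite[Lemma 2.7]{K2}, where $p\ge2$.
\end{remark}

\begin{remark}[The rank hypothesis]
Constant rank cannot be dropped from the converse statements in (i) and (iii). Let $u(x,y)=(x+\sin y,\,\cos y)^\top$ on $\R^2$. Then $|Du|^2\equiv2$, so $u$ is a Rank-One Absolute Minimal. Since $Du$ is invertible on the dense set $\{\sin y\ne0\}$, the only normal vector field is zero, and $u$ is $\infty$-Minimal. But on the line $\{y=0\}$ the range of $Du$ is the first axis, and $\De_\infty u=(0,-2)^\top$. The projection is modified in \cite{AK} to allow for such changes of rank.
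\end{remark}

\begin{remark}[General Hamiltonians]
Lemma \ref{l2} extends to the functional $\sup_{\mO}H(\cdot,Du)$ whenever $H=H(x,P)$ is of class $C^1$ and is convex in $P$ along rank-one lines. Put $f=H(\cdot,Du)$ and assume $H_P(\cdot,Du)\,Df=0$. If $f$ exceeds $M=\sup_{\mO}H(\cdot,Du+\xi\ot Dg)$ somewhere in $\mO$, the same argument gives $x\in\mO$ with $f(x)>M$ and $H_P(x,Du(x))\,Dg(x)=0$. The convex function $t\mapsto H\big(x,Du(x)+t\,\xi\ot Dg(x)\big)$ is then stationary at $t=0$, and comparing $t=0$ with $t=1$ gives the contradiction $f(x)\le M$. For such $H$, the converse in \cite[Theorem 4(I)]{AK} therefore needs no rank assumption.
\end{remark}

\end{document}
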